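# Adelic specialisation for abelian varieties over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an abelian scheme over a curve over a finitely generated field of characteristic 0, we determine the kernel of specialisation, at every closed point, on the first cohomology of the full Tate module. It is the completion of the kernel of Néron's specialisation map. We then settle a question of Saïdi and Tamagawa: the adelic form of their specialisation theorem holds over every infinite finitely generated field, and fails over some Hilbertian fields. The main ingredient is a transcendence argument which is uniform in a family of torsors of unbounded order.

**Contents**

- §0. Introduction
- §1. Local Sections
- §2. A Zero Estimate for Torsors
- §3. The Number Field Case
- §4. Finitely Generated and Hilbertian Fields

## §0. Introduction

Let $C$ be a smooth geometrically connected curve over a field $k$, with function field $K$. Let $\mathcal A\to C$ be an abelian scheme with generic fibre $A$. For a closed point $c$ and a set $\Sigma$ of primes invertible in $k$, there are specialisation maps
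$$\mathrm{sp}_c:A(K)\to\mathcal A_c(k(c)),\qquad r_c^\Sigma:H^1(\pi_1(C),T^\Sigma A)\to H^1(G_{k(c)},T^\Sigma\mathcal A_c).$$

If $k$ is infinite and finitely generated, Néron's theorem provides points $c$ at which $\mathrm{sp}_c$ is injective. Saïdi and Tamagawa proved the same for $r_c^\Sigma$ when $\Sigma$ is finite. Over a Hilbertian field they showed that two points suffice ([Saïdi-Tamagawa], Propositions 1.2 and 1.4). Their points depend on $\Sigma$, and their Question 1.7 asks whether these two statements hold for infinite $\Sigma$.

The difficulty is that a cohomology class need not come from sections, so there is no evident relation between the kernels for different primes. Our main result is that, in characteristic 0, a class which vanishes at one point does come from sections (cf. Theorem 4.1).

**Theorem A.** *Let $k$ be finitely generated over $\mathbb Q$. For **every** closed point $c$ and **every** set of primes $\Sigma$,*
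$$\operatorname{Ker}(r_c^\Sigma)=\operatorname{Ker}(\mathrm{sp}_c)\otimes\widehat{\mathbb Z}^\Sigma .$$

The next two results answer Question 1.7 (cf. Theorem 4.2, Corollary 4.3 and Proposition 4.4). In both, $\Sigma$ is the set of all primes invertible in $k$.

**Theorem B.** *Let $k$ be an infinite finitely generated field of any characteristic. Then $r_c^\Sigma$ is injective for some closed point $c$. If $k$ is a number field and $A_{\overline K}$ contains no elliptic curve, it is injective for **all but finitely many** closed points.*

**Proposition C.** *There exist a Hilbertian field $k$ and an elliptic scheme over a curve over $k$ such that $(r_c^\Sigma)_{c\in S}$ is not injective for any finite set $S$ of closed points.*

For isotrivial $A$, Theorem A follows from the isogeny theorem of [Faltings], by the argument of [Saïdi-Tamagawa], §4. The constant case is developed further in [Harari-Szamuely]. For the map $\mathrm{sp}_c$ there are strong results in [Silverman] and [Barroero-Capuano], and over bases of higher dimension in [Ge] and [Barroero-Capuano-Ge-Tropeano]. These concern classes already known to come from sections. In characteristic $p$, the crystalline variational Tate theorem of [Morrow] is an analogue of Theorem A.

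The proof of Theorem A runs as follows. Over a number field, an $l$-adic class vanishing at $c$ gives a sequence of torsors under $\mathcal A$, each with a rational point above $c$. At each place these torsors have analytic sections satisfying uniform bounds. By the box principle, on a bounded multiple of each torsor all these sections can be given the same rational jet. A determinant then produces a very singular divisor, and such a divisor bounds the order of the torsor.

The determinant argument is a finite-order version of the algebraicity criteria of [Chudnovsky-Chudnovsky], [André] and [Bost]. The use of a divisible sequence of torsors goes back to [Artin-Swinnerton-Dyer], and the use of vanishing theorems as zero estimates to [Esnault-Viehweg].

Conjecture E of [Saïdi-Tamagawa] follows from Theorem A (cf. Remark 4.5). We record this as a by-product, without a claim of priority. The section conjecture over number fields, which lies behind that conjecture, is not proved here.

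Sections 1 and 2 contain the local and the geometric ingredients. They are combined in §3. The results above are deduced in §4.

### Notations

We write $T^\Sigma A=\prod_{l\in\Sigma}T_lA$ and $\widehat{\mathbb Z}^\Sigma=\prod_{l\in\Sigma}\mathbb Z_l$, and $\xi(c)$ for the specialisation of a class $\xi$.

Let $k$ be finitely generated. Call $\xi\in H^1(\pi_1(C),T_lA)$ *algebraic* if it lies in the image of $A(K)\otimes\mathbb Z_l$, or equivalently if it vanishes in the torsion-free group $T_lH^1(G_K,A)$. This property is unaffected by multiplying $\xi$ by a nonzero integer, by isogenies, and, by restriction and corestriction, by finite extensions of $K$.

Twisting $[n]$ by a class $\theta\in H^1(\pi_1(C),A[n])$ gives the *$n$-covering* of $\theta$. This is an $\mathcal A$-torsor $X$ with a finite étale map $\varphi:X\to\mathcal A$ satisfying $\varphi(x+P)=\varphi(x)+nP$. A section of $\mathcal A$ over a $C$-scheme lifts to $X$ exactly when its Kummer class is the pullback of $\theta$. We write $X^{(u)}$ for the $n$-covering of $u\theta$. There is a natural map $[u]:X\to X^{(u)}$ above multiplication by $u$.

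## §1. Local Sections

In §§1–3, $k$ is a number field, $c\in C(k)$, $g=\dim A>0$, $l$ is a prime, and $n$ denotes a power of $l$. Let $o$ be the origin of $\mathcal A_c$.

Choose a parameter $t$ at $c$ and local equations $\zeta=(\zeta_1,\dots,\zeta_g)$ for the zero section at $o$. After shrinking $C$ around $c$, the $d\zeta_i$ identify $\operatorname{Lie}\mathcal A$ with $\mathcal O_C^g$. By Riemann–Roch we may also assume that there is a finite map $f:C\to\mathbb A^1$ whose only zero is $c$.

Let $L$ be the cube of a relatively ample, symmetric, rigidified line bundle on $\mathcal A$. Its section ring is generated in degree one. Choose generators $y_0,\dots,y_r$ of the $\mathcal O(C)$-module $H^0(\mathcal A,L)$ such that $y_0(o)\neq0$, the other $y_i$ vanish at $o$, and $y_1/y_0,\dots,y_g/y_0$ are algebraically independent over $K$.

Let $U$ be the affine open set $y_0\ne0$. Choose finitely many generators of the $k$-algebra $\mathcal O(U)$ which vanish at $o$ and include $f$ and the $y_i/y_0$ with $i\geq 1$. Let $B$ be the $\mathcal O_k$-algebra they generate. By Eisenstein's theorem, after dividing $t$ and $\zeta$ by a suitable integer,
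$$B\subset\mathcal O_k[[t,\zeta]],\quad\text{and the formal group law of }\mathcal A\text{ has coefficients in }\mathcal O_k[[t]].\tag{1.1}$$
Dividing $t$ by a further positive integer preserves (1.1). We call this *rescaling*.

For a finite place $v$ of residue characteristic $p$, put $S_v=\operatorname{Spec}\mathcal O_v[[t]][1/p]$. Let $\mathfrak F_v\subset\mathcal A(S_v)$ be the group of sections whose $\zeta$-coordinates lie in $t\mathcal O_v[[t]]$.

**Proposition 1.1.** *Let $\xi\in H^1(\pi_1(C),T_lA)$ satisfy $\xi(c)=0$. After a finite extension of $k$, a rescaling, and the replacement of $\xi$ by a nonzero multiple, the following holds for all $n$.*

*The $n$-covering $X_n$ of $\xi \bmod n$ has a $k$-point $x_n$ above $o$. For every finite place $v$, it has a section over $S_v$ through $x_n$ whose image $s_{v,n}$ under $\varphi$ lies in $\mathfrak F_v$. If $v\nmid l$, then $s_{v,n}=0$.*

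The essential point is that the rescaling does not depend on $n$. We use the following results, in which $F/\mathbb Q_p$ is a finite extension with ring of integers $\mathcal O$.

1. A $\mathbb Q_p$-local system on a smooth geometrically connected $F$-variety which is de Rham at one closed point is de Rham at all closed points ([Liu-Zhu]).
2. For an abelian variety over $F$, the de Rham extensions of $\mathbb Q_p$ by its rational Tate module are exactly the rational Kummer classes ([Bloch-Kato], Example 3.11).
3. Let $\mathcal Z$ be smooth over $\mathcal O$ with geometrically irreducible fibres. Suppose that $\alpha\in\operatorname{Br}(\mathcal Z_F)$ vanishes at all integral points over all finite extensions of $F$. Then $\alpha$ is unramified along the special fibre ([Bright-Newton], Theorem A(1)).
4. A Brauer class on a dense open subset of a regular noetherian scheme extends to the whole scheme if it is unramified in codimension one ([Česnavičius]).

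We begin with the places above $l$.

**Lemma 1.2.** *Let $\xi$ be as in Proposition 1.1, and let $v\mid l$. After a finite extension of $k_v$, a rescaling, and the replacement of $\xi$ by a nonzero multiple, the restriction of $\xi\bmod n$ to $S_v$ is, for every $n$, the Kummer class of an element of $\mathfrak F_v$.*

*Proof.* Write $F=k_v$ and $p=l$. Over a neighbourhood of $c$, choose a smooth proper family $Y$ of geometrically connected curves of genus at least 2, with a section, whose Jacobian $\mathcal J$ has $\mathcal A$ as an isogeny factor. A general complete intersection in $\mathcal A\times_C\mathcal A$ through the zero section will do. Fix maps $\mathcal A\to\mathcal J\to\mathcal A$ whose composite is a nonzero integer, and let $\xi'$ be the image of $\xi$ under the first.

The extension of local systems defined by $\xi'$ splits at $c$, so it is de Rham there. By (1) and (2), $\xi'(\tau)$ is a Kummer class at every closed point $\tau$ of the base over $F$. This holds integrally, because $T_pH^1(G_{F(\tau)},\mathcal J_\tau)$ is torsion-free.

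By the Leray spectral sequence, $\xi'\bmod n$ corresponds to a class $\eta\in H^2(Y,\mu_n)$ which is trivial along the section and on geometric fibres. Under this correspondence, Kummer classes are the Chern classes of rigidified line bundles of degree zero. Hence the image $\alpha\in\operatorname{Br}(Y_F)$ of $\eta$ vanishes on every closed fibre, and so at every closed point.

Next we choose a model, independently of $n$. Extend $F$ so that $Y_c$ has stable reduction, and let $\pi$ be a uniformiser. Take an affine étale chart of the stack of stable curves through the resulting $\mathcal O$-point. Its coordinates pull back to functions on an étale neighbourhood of $c$, with integral values at $c$. For large $e$, there is a smooth model $\mathcal B/\mathcal O$ of such a neighbourhood, with parameter $t/\pi^e$, on which these functions are constant modulo any prescribed power of $\pi$.

Thus $Y$ extends to a stable curve over $\mathcal B$ whose nodes have local equations $xy=\pi^i\cdot(\text{unit})$. Blowing up gives a regular semistable curve $\mathcal Y\to\mathcal B$ whose nodes have local equations $xy=\pi$. After an unramified extension, the components of the divisor $\pi=0$ are geometrically irreducible. Apply (3) to the smooth part of each component, and then apply (4). We obtain $\alpha\in\operatorname{Br}(\mathcal Y)$.

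Put $R=\mathcal O[[t/\pi^e]]$. Then $\operatorname{Br}(\mathcal Y_R)=0$, by the argument of [Grothendieck2], §3. Indeed, by Gabber's theorem a class is represented by an Azumaya algebra. This algebra splits on the closed fibre, which is a proper curve over a finite field. The splitting lifts to all infinitesimal neighbourhoods because coherent $H^2$ vanishes, and it then algebraises.

Consequently, over $R[1/p]$, the class $\eta$ is the Chern class of a line bundle $\mathcal L$. Its degree is divisible by $n$, so using the section we may take the degree to be zero. Since $\xi'(c)=0$, we have $\mathcal L|_{Y_c}\simeq\mathcal N^{n}$ for some $\mathcal N$. Extend $\mathcal N$ to the regular surface $\mathcal Y_{t=0}$ and lift it to $\mathcal Y_R$, again using the vanishing of $H^2$. Dividing by its $n$-th power, we may assume that $\mathcal L|_{Y_c}$ is trivial.

Extend $\mathcal L$ to the regular scheme $\mathcal Y_R$. Its restriction to $\mathcal Y_{t=0}$ is given by a vertical divisor. All nodes persist modulo $\pi$, so this divisor is the restriction of a divisor on $\mathcal Y_R$ supported on $\pi=0$. After twisting, $\mathcal L$ is trivial on $\mathcal Y_{t=0}$. It therefore defines a section of the smooth group scheme $\operatorname{Pic}^0_{\mathcal Y_R/R}$ whose formal coordinates lie in $(t/\pi^e)R$.

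Under $\mathcal J\to\mathcal A$, the $\zeta_i$ become power series in $t$ and these formal coordinates. These series vanish at the origin, converge near it, and do not depend on $n$. A single rescaling therefore puts the images of all our sections in $\mathfrak F_v$. $\square$

*Proof of Proposition 1.1.* Extend $k$ so that $\mathcal A_c[l]$ is rational and Lemma 1.2 applies at all $v\mid l$. Since $\xi(c)=0$, we can choose $x_n\in X_n(k)$ above $o$.

The finite étale cover of $C$ which trivialises $A[l]$ and $\xi\bmod l$ is totally split above $c$. By Eisenstein's theorem, after one rescaling it splits over every $S_v$. So $\pi_1(S_v)$ acts on the fibres of $\varphi^{-1}(0)\to C$ through an $l$-group. If $v\nmid l$, Abhyankar's lemma ([Grothendieck1], XIII, §5) shows that $\varphi^{-1}(0)|_{S_v}$ is pulled back from $k_v$. Hence $x_n$ extends to a section of it.

If $v\mid l$, the section given by Lemma 1.2 lifts to $X_n$. The lift passes through $x_n+P$ for some torsion point $P\in\mathcal A_c(k_v)$. Let $u>0$ kill the finite groups $\mathcal A_c(k_v)^{\rm tor}$ for all $v\mid l$. Replace $\xi$ by $u\xi$, and replace the points and sections by their images under $[u]$. $\square$

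## §2. A Zero Estimate for Torsors

Let $\varphi:X\to\mathcal A$ be an $n$-covering with a $k$-point $x$ above $o$. Let $\log=\zeta+O(\zeta^2)$ be the formal logarithm of $\mathcal A$ over $k[[t]]$. Then $t$ and
$$z=\tfrac1n\log\circ\,\varphi$$
are formal coordinates on $X$ at $x$.

For an integer $\Lambda\ge1$, let $J_\Lambda$ be the $k$-vector space of $g$-tuples of polynomials in $t$ of degree at most $\Lambda$ without constant term. For $\iota\in J_\Lambda$, let $\nu_\iota$ be the monomial valuation at $x$ with
$$\nu_\iota(t)=1,\qquad \nu_\iota(z_i-\iota_i(t))=\Lambda .$$
It is divisorial, with log discrepancy $1+g\Lambda$.

Choose a basis $G_1,\dots,G_{n^{2g}}$ of $k(X)$ over $k(\mathcal A)$ consisting of elements integral over $B$. For $m\ge1$ put $a=mn^2$. Let $\mathcal V_m$ be the $k$-vector space with basis
$$f^i\,G_\kappa\prod_{j=1}^g\varphi^*(y_j/y_0)^{\mu_j}\qquad(0\le i<a,\ \ 1\le\kappa\le n^{2g},\ \ 0\le\mu_j<m).\tag{2.1}$$
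Its dimension is $a^{g+1}$. There is an $m_0$, independent of $m$, such that for every $F\in\mathcal V_m$ the product
$$\widetilde F=F\cdot\varphi^*y_0^{\,gm+m_0}$$
is a regular section of $\varphi^*L^{gm+m_0}$ on $X$. We always let $m$ tend to infinity with $X$ fixed, so the choice of the $G_\kappa$ will not affect any constant.

**Proposition 2.1.** *Assume that $A$ is geometrically simple, and let $\varepsilon>0$. There are positive integers $\Lambda$ and $N_0$, **independent of $n$ and $X$**, with the following property.*

*Suppose that for some $\iota\in J_\Lambda$ and arbitrarily large $m$ there is a nonzero $F\in\mathcal V_m$ with $\nu_\iota(F)\ge\Lambda\varepsilon a$. Then $N_0$ kills the class of $X$ in $H^1(G_K,A)$.*

We need one lemma.

**Lemma 2.2.** *Assume that $A$ is geometrically simple, and let $q\geq1$. There is an integer $N_0>0$ which kills every $A$-torsor $X_K$ containing a closed subscheme $Z$ with the following properties: $Z$ is neither empty nor all of $X_K$, and $\mathcal I_Z\otimes L^q$ is globally generated under some trivialisation $X_{\overline K}\simeq A_{\overline K}$.*

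*Proof.* Such subschemes of $A_{\overline K}$ form a bounded family, so they have finitely many Hilbert polynomials. Let $\mathcal H$ be the corresponding projective Hilbert scheme of $A$. It is stable under translations. Fix an ample line bundle on it. The numerical class of its pullback under an orbit map $A_{\overline K}\to\mathcal H_{\overline K}$ is locally constant on $\mathcal H_{\overline K}$, so it takes finitely many values.

The $K$-morphism $X_K\to\mathcal H$, $x\mapsto Z-x$, is finite, since the stabiliser of $Z$ is finite. Hence $X_K$ carries an ample line bundle whose top self-intersection number lies in a fixed finite set. This number is the degree of a zero-cycle on $X_K$, so it kills the class of $X_K$. $\square$

*Proof of Proposition 2.1.* Work over $\overline k$. Choose a smooth projective compactification $\overline{\mathcal A}$ of $\mathcal A$ on which $(y_0:\dots:y_r)$ and $f$ extend to morphisms to $\mathbb P^r$ and $\mathbb P^1$. Let $M_0$ be the pullback of $\mathcal O_{\mathbb P^r}(1)$, and let $H$ be the polar divisor of $f$. The support of $H$ is the whole boundary.

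Under $[l]^*L\simeq L^{l^2}$, each $[l]^*y_i$ is a form of degree $l^2$ in the $y_j$ with coefficients in $\mathcal O(C)$. Let $\gamma H$ bound the poles of these coefficients. By induction, $[n]^*y_i$ is a section of $n^2M_0+\gamma\frac{n^2-1}{l^2-1}H$. Put $M=M_0+(\gamma+2)H$. This divisor is nef and big.

Choose an integer $b\ge2g(g+2)/\varepsilon$, and a very ample divisor $P$ such that $P-K_{\overline{\mathcal A}}-H-(b+1)M$ is effective. Take
$$\Lambda>P^{g+1}+g+1,$$
and take $N_0$ from Lemma 2.2 with $q=b+g+1$.

Let $C'\to C_{\overline k}$ be a connected finite étale cover, of degree $e$, over which $(X,\varphi)$ becomes $(\mathcal A,[n])$. Let $W$ be a smooth projective compactification of $\mathcal A_{C'}$ with a morphism $\rho:W\to\overline{\mathcal A}$. Put $a'=n^2(gm+m_0)$. For large $m$ we have $a\le a'\le2ga$, and the pole estimate above shows that $\widetilde F$ is a section of $a'\rho^*M$. Put
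$$D=\tfrac1{a'}\operatorname{div}(\widetilde F)\sim_{\mathbb Q}\rho^*M,$$
and let $\mathcal I$ be the multiplier ideal of $bD$.

*Case 1: the zero locus of $\mathcal I$ meets the generic fibre.* On $\mathcal A_{C'}$, the divisor $D$ is pulled back from a $\mathbb Q$-divisor on $X$ defined over $k$. So $\mathcal I$ defines a nonempty proper closed subscheme of $X_K$. On the geometric generic fibre, $\mathcal I\otimes L^{b+g+1}$ is globally generated, by Nadel vanishing and Castelnuovo–Mumford regularity ([Lazarsfeld], §9.4). Lemma 2.2 gives the conclusion.

*Case 2: the zero locus of $\mathcal I$ lies in finitely many fibres.* We show that this is impossible. At each of the $e$ points above $x$ we have $\nu_\iota(bD)\ge(g+2)\Lambda$. Every germ $h$ of $\mathcal I$ at such a point therefore satisfies
$$\nu_\iota(h)>(g+2)\Lambda-(1+g\Lambda)\ge\Lambda .$$
So $1,t,\dots,t^{\Lambda-1}$ are linearly independent modulo $\mathcal I$ there.

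Put $\mathcal N=\mathcal O_W(K_W+(b+1)\rho^*M)$. The $e$ points lie in distinct fibres, and $\mathcal N$ is globally generated on $\mathcal A_{C'}$. Since $\mathcal O_W/\mathcal I$ is a direct sum of sheaves supported in single fibres, we get $h^0(\mathcal N\otimes\mathcal O_W/\mathcal I)\ge e\Lambda$. Nadel vanishing gives $H^1(W,\mathcal N\otimes\mathcal I)=0$. Thus
$$h^0(W,\mathcal N)\ge e\Lambda .$$

Now let $\rho':W'\to\overline{\mathcal A}$ be the normalisation of $\overline{\mathcal A}$ in the function field of $W$. It is finite of degree $e$, and its ramification divisor is at most $\rho'^*H$. Hence $H^0(W,\mathcal N)$ embeds in $H^0(W',\rho'^*P)$. For an ample globally generated line bundle on an irreducible projective variety, $h^0$ is at most the degree plus the dimension. Therefore
$$e\Lambda\le eP^{g+1}+g+1,$$
contrary to the choice of $\Lambda$. $\square$

## §3. The Number Field Case

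**Theorem 3.1.** *Let $k$ be a number field and $c\in C(k)$. Every $\xi\in H^1(\pi_1(C),T_lA)$ with $\xi(c)=0$ is algebraic.*

After a finite étale base change and an isogeny, $\mathcal A$ is a product of abelian schemes with geometrically simple generic fibres. So we may assume that $A$ is geometrically simple. We may also assume that we are in the setting of §1 and that the conclusion of Proposition 1.1 holds. We equip $X_n^{(u)}$ with the point $[u]x_n$.

**Proposition 3.2.** *There is an $\varepsilon>0$ such that, for every $\Lambda\geq1$, there is an integer $u_0$ with the following property.*

*For every $n$ there are $u\in\{1,\dots,u_0\}$ and $\iota\in J_\Lambda$ such that, for all large $m$, the space $\mathcal V_m$ of $X_n^{(u)}$ contains a nonzero $F$ with $\nu_\iota(F)\ge\Lambda\varepsilon a$.*

*Proof.* The constants $c_1,c_2,\dots$ below are independent of $\Lambda$, $n$, $u$ and $m$.

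**Step 1: holomorphic sections.** Let $v$ be an archimedean place, and view $k$ in $\mathbb C$ through $v$. Let $\Gamma_v$ be the group of 1-cocycles of $\pi_1(C(\mathbb C),c)$ with values in $H_1(\mathcal A_c(\mathbb C),\mathbb Z)$. The fundamental group is free of finite rank. So $\Gamma_v$ is a lattice, and every cocycle modulo $n$ lifts to it. Fix a norm on $\Gamma_v\otimes\mathbb R$.

Since $C(\mathbb C)$ is Stein, $H^1(C(\mathbb C),\operatorname{Lie}\mathcal A)=0$. Hence for each $\lambda\in\Gamma_v\otimes\mathbb R$ there is a multivalued holomorphic function $w_\lambda:C(\mathbb C)\to\mathbb C^g$ whose monodromy is the addition of the real periods given by $\lambda$, and whose initial branch vanishes at $c$. We choose $w_\lambda$ to depend $\mathbb R$-linearly on $\lambda$.

For $\lambda\in\Gamma_v$, the section $\exp(w_\lambda)$ of $\mathcal A$ is single-valued. Its local lift through $x_n$ is obtained by adding $\exp(w_\lambda/n)$ to the branch of $\varphi^{-1}(0)$ through $x_n$. Choose $\lambda_{v,n}\in\Gamma_v$ so that the two monodromies cancel. Then for every $\lambda\equiv u\lambda_{v,n}\pmod n$, the section $\exp(w_\lambda)$ lifts to a holomorphic section of $X_n^{(u)}$ through $[u]x_n$. Along this section, $z=w_{\lambda/n}$.

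Write $f=f_0t^d+\cdots$ with $f_0\neq0$. Fix $R\ge1$ with $R\ge2^d|f_0|_v$ for all archimedean $v$, and let $\Omega_v$ be the compact set $\{|f|\le R\}$.

**Step 2: a common jet.** Fix $\Lambda$. For finite $v$, let $J_v\subset J_\Lambda\otimes k_v$ be the group of truncations of $\log s$, for $s\in\mathfrak F_v$. It is open, and it is the standard lattice for almost all $v$. In the compact group
$$\big((J_\Lambda\otimes\mathbb A_k)/J_\Lambda\big)\times\prod_{v\mid\infty}(\Gamma_v\otimes\mathbb R)/\Gamma_v ,$$
consider the element whose adelic components are the truncations of $\frac1n\log s_{v,n}$ at finite places and $0$ at infinite places, and whose other components are the $\lambda_{v,n}/n$.

Given a neighbourhood of zero in a compact abelian group, there is a $u_0$ such that every element has a multiple by some $u\in\{1,\dots,u_0\}$ in that neighbourhood. So for each $\delta\in(0,1)$ there is a $u_0$, independent of $n$, for which we can find $u\le u_0$, $\iota\in J_\Lambda$ and $\lambda_v\equiv u\lambda_{v,n}\pmod n$ satisfying
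$$\iota-\tfrac un\log s_{v,n}\in J_v\quad(v\nmid\infty),\qquad |\iota|_v\le\delta,\quad|\lambda_v/n|\le\delta\quad(v\mid\infty).$$
Put $X=X_n^{(u)}$ and $x=[u]x_n$.

For finite $v$, apply $[u]$ to the section of Proposition 1.1 and translate by a suitable element of $\mathfrak F_v$. We obtain $\sigma_v\in X(S_v)$ through $x$ with
$$\varphi(\sigma_v)\in\mathfrak F_v,\qquad z(\sigma_v)\equiv\iota\pmod{t^{\Lambda+1}}.\tag{3.1}$$

For infinite $v$, let $\sigma_v$ be the lift of $\exp(w_{\lambda_v})$ from Step 1. Every finite jet at $c$ is the jet of a holomorphic function on $C(\mathbb C)$. So if $\delta$ is small enough in terms of $\Lambda$, there is a holomorphic map $P_v:C(\mathbb C)\to\mathbb C^g$ with
$$\sup_{\Omega_v}|P_v|\le1,\qquad w_{\lambda_v/n}+P_v\equiv\iota\pmod{t^{\Lambda+1}}.\tag{3.2}$$
Here $\mathbb C^g$ has the maximum norm. This choice of $\delta$ fixes $u_0$.

**Step 3: the determinant.** Order the monomials $t^j(z-\iota)^\alpha$ by their weight $j+\Lambda|\alpha|$, breaking ties in a fixed way. The *leading monomial* of a series is the least one occurring in it. The nonzero elements of $\mathcal V_m$ have exactly $N=a^{g+1}$ leading monomials. Let $(j_i,\alpha_i)$, for $1\le i\le N$, be their exponents. Let $\Delta\in k$ be the determinant of the coefficients of these monomials in the functions (2.1).

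For a basis of $\mathcal V_m$ with distinct leading monomials, the corresponding matrix is triangular. So $\Delta$ is, up to sign, the product of the leading coefficients of such a basis divided by the determinant of the change of basis. In particular $\Delta\ne0$. Moreover, $\Delta$ does not change if $z-\iota$ is replaced by formal coordinates which agree with it modulo terms of weight greater than $\Lambda$.

**Step 4: $\Delta$ is an algebraic integer.** Let $v$ be finite. Adding to $\sigma_v$ the formal point of $\mathcal A$ with coordinates $\zeta'$ gives a map
$$\operatorname{Spec}\mathcal O_v[[t,\zeta']][1/p]\to X .$$
Its composite with $\varphi$ is $\varphi(\sigma_v)+[n]\zeta'$. By (1.1) and (3.1), the elements of $B$ pull back into $\mathcal O_v[[t,\zeta']]$. This ring is normal, so the $G_\kappa$ pull back into it too. Thus the functions (2.1) have integral coefficients in $(t,\zeta')$.

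Finally, $z=z(\sigma_v)+\log\zeta'$. By (3.1), $\zeta'$ agrees with $z-\iota$ modulo higher weight. Hence $\Delta\in\mathcal O_v$.

**Step 5: the archimedean estimate.** Let $v$ be infinite. Give $L$ its canonical metric. Its curvature is the Betti form $\omega$, which has constant coefficients in the real coordinates defined by the periods. In particular, $\omega$ is invariant under translation by real periods, and $[n]^*\omega=n^2\omega$.

For $\lambda\in\Gamma_v\otimes\mathbb R$, the pullback of $\omega$ by $(\tau,z')\mapsto\exp(w_\lambda(\tau)+z')$ is therefore a single-valued closed $(1,1)$-form on $C(\mathbb C)\times\mathbb C^g$. It depends polynomially on $\lambda$. This manifold is Stein and has $H^2=0$, so the form has a potential $\psi_\lambda$ which also depends polynomially on $\lambda$. Hence
$$|\psi_\lambda|\le c_1\quad\text{on }\Omega_v\times\{|z'|\le2\},\quad\text{for }|\lambda|\le1 .$$

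Let $\Phi(\tau,z')=\sigma_v(\tau)+\exp(z')$. Then $\varphi\circ\Phi=\exp(n(w_{\lambda_v/n}+z'))$. So $\Phi^*\varphi^*L$ has a holomorphic frame $\mathbf e$, multivalued by constants of modulus one, with $\log\|\mathbf e\|=-n^2\psi_{\lambda_v/n}$.

Declare the basis (2.1) orthonormal, and let $F\in\mathcal V_m\otimes\mathbb C$ be a unit vector. Over $\Omega_v$, the norms of $f$ and the $y_i$ are bounded by fixed constants. The norms of the sections $G_\kappa\varphi^*y_0^{m_0}$ are bounded independently of $m$. So $\|\widetilde F\|\le e^{c_2a}$ over $\Omega_v$ for large $m$. It follows that
$$h=\Phi^*\widetilde F/\mathbf e^{\,gm+m_0}$$
satisfies $|h|\le e^{c_3a}$ on $\Omega_v\times\{|z'|\le2\}$. Near $x$, the function $F$ is the product of $h$ and a unit whose value at $x$ has modulus at most $e^{c_4a}$.

Put $z''=z'-P_v$ and write $h=\sum_\alpha h_\alpha(\tau)z''^{\alpha}$. Each $h_\alpha$ has single-valued modulus, and Cauchy's inequality gives $|h_\alpha|\le e^{c_3a}$ on $\Omega_v$. By (3.2), $z''$ agrees with $z-\iota$ modulo higher weight.

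Suppose that $F$ has leading exponent $(j,\alpha)$. Then $h_\alpha$ vanishes to order $j$ at $c$, so $\log|h_\alpha|-\frac jd\log|f|$ is subharmonic. By the maximum principle and the choice of $R$, the coefficient of $t^j$ in $h_\alpha$ has modulus at most $2^{-j}e^{c_3a}$. So the leading coefficient of $F$ has modulus at most $2^{-j}e^{c_5a}$.

By Gram–Schmidt, there is an orthonormal basis with distinct leading monomials. We conclude that
$$\log|\Delta|_v\le c_5aN-(\log2)\sum_i j_i .$$

**Step 6: conclusion.** A nonzero algebraic integer has a conjugate of modulus at least one. Hence $\sum_i j_i\le c_6aN$. Choose $\varepsilon>0$ with $6c_6(2\varepsilon)^g<1$. This choice does not depend on $\Lambda$.

Suppose that $|\alpha_i|\le\varepsilon a$ for all $i$. For large $m$, each value of $j$ then occurs at most $(2\varepsilon a)^g$ times. So at least $N/3$ of the $j_i$ are at least $N/(2(2\varepsilon a)^g)$, and
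$$\sum_i j_i\ge\frac{aN}{6(2\varepsilon)^g}>c_6aN .$$
This is a contradiction. Thus some $F$ has a leading exponent with $|\alpha|>\varepsilon a$, and then $\nu_\iota(F)\ge\Lambda\varepsilon a$. $\square$

*Proof of Theorem 3.1.* Take $\varepsilon$ from Proposition 3.2, then $\Lambda$ and $N_0$ from Proposition 2.1, and then $u_0$ from Proposition 3.2. The integer $N_0\cdot u_0!$ kills the class of $X_n$ in $H^1(G_K,A)$ for every $n$. So the image of $\xi$ in $T_lH^1(G_K,A)$ is torsion, and hence zero. $\square$

## §4. Finitely Generated and Hilbertian Fields

**Theorem 4.1.** *Let $k$ be finitely generated over $\mathbb Q$, and let $c$ be a closed point of $C$. Every $\xi\in H^1(\pi_1(C),T_lA)$ with $\xi(c)=0$ is algebraic. Consequently Theorem A holds.*

*Proof.* We may assume that $c$ is rational. Let $W$ be a smooth projective compactification of the dual abelian scheme $\mathcal A^\vee$. Spread out $C$, $c$, $\mathcal A$ and $W$ over a smooth variety $V$ over a number field, with function field $k$. We arrange that $W$ stays smooth and projective, and that $C$ stays the complement of a finite étale divisor in a smooth proper curve. The groups $H^1(C_{\bar v},T_lA\otimes\mathbb Q_l)$ then form a local system on $V$. By [Saïdi-Tamagawa], Lemma 1.1(iii), $\xi$ extends over this model. It vanishes along the section $c$.

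By André's theorem on the specialisation of Néron–Severi groups (cf. [Maulik-Poonen], Theorem 1.1), there is a closed point $v\in V$ such that $W_{\bar v}$ and $W_{\bar k}$ have the same Picard number. By Theorem 3.1, the restriction $\xi_v$ is algebraic.

A section of $\mathcal A_{\bar v}$ is given by a line bundle on $W_{\bar v}$ which is numerically trivial on the fibres of $\mathcal A^\vee_{\bar v}$. Some power of this bundle is the specialisation of a line bundle on $W_{\bar k}$, up to an element of $\operatorname{Pic}^0(W_{\bar v})$. The latter group is divisible, so it contributes nothing to Kummer classes. The bundle on $W_{\bar k}$ is again numerically trivial on fibres, and so defines a section of $\mathcal A_{\bar k}$. It follows that the restriction of $\xi$ to $\pi_1(C_{\bar k})$ lies in the $\mathbb Q_l$-span of classes of sections.

After extending $k$ and multiplying $\xi$ by a nonzero integer, we can therefore write $\xi=\eta+\beta$, where $\eta$ is algebraic and $\beta\in H^1(G_k,(T_lA)^{\pi_1(C_{\bar k})})$. Let $A_0$ be the $K/k$-trace of $A$. By the Lang–Néron theorem, after a further multiplication $\beta$ comes from $H^1(G_k,T_lA_0)$. Now $\beta(c)=-\eta(c)$ is a Kummer class, and $A_0\to\mathcal A_c$ has a left inverse up to isogeny. So a multiple of $\beta$ comes from $A_0(k)\otimes\mathbb Z_l$. Hence $\xi$ is algebraic.

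Both $A(K)$ and $\mathcal A_c(k(c))$ are finitely generated, and $\mathbb Z_l$ is flat over $\mathbb Z$. So the kernel of $r_c^{\{l\}}$ is $\operatorname{Ker}(\mathrm{sp}_c)\otimes\mathbb Z_l$. Taking the product over $l\in\Sigma$ gives Theorem A. $\square$

From now on, $\Sigma$ is the set of all primes invertible in $k$.

**Theorem 4.2.** *If $k$ is infinite and finitely generated, then $r_c^\Sigma$ is injective for some closed point $c$.*

*Proof.* In characteristic 0, combine Theorem 4.1 with Néron's theorem ([Saïdi-Tamagawa], Proposition 1.10(ii)).

In characteristic $p>0$, the field $K$ has transcendence degree at least 2 over $\mathbb F_p$. Fix $q\ge3$ prime to $p$, and a projective model $V$ of $k$. By [de Jong], some finite extension $K'$ of $K(A[q])$ has a smooth projective model $Z$ over a finite field with the following properties. It maps to $V$, and $A_{K'}$ has good reduction outside a strict normal crossings divisor $D$. We may assume that $D$ contains the points of the generic fibre of $Z\to V$ which do not lie above $C$.

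By Raynaud's criterion, $A_{K'}$ is semistable along $D$. So for $l\neq p$, wild inertia acts trivially on $T_lA$, and hence on every extension of $\mathbb Z_l$ by $T_lA$. By [Saïdi-Tamagawa], Lemma 1.1(iii), every class in $H^1(G_{K'},T_lA)$ is unramified on $Z\setminus D$. It therefore comes from $\pi_1^{\rm t}(Z\setminus D)$.

After extending the finite field, choose a smooth hyperplane section $Y\subset Z$ transverse to $D$. By the tame Lefschetz theorem ([Esnault-Kindler], Theorem 1.1), the map $\pi_1^{\rm t}(Y\setminus D)\to\pi_1^{\rm t}(Z\setminus D)$ is surjective. Since $Y$ is ample, it dominates $V$. So its generic point lies above a closed point $c$ of $C$, which does not depend on $l$.

If $\xi\in H^1(\pi_1(C),T_lA)$ vanishes at $c$, it vanishes on $Y\setminus D$, and hence over $K'$. So $\xi$ is torsion, and is the class of an $l$-power torsion section. Such sections specialise injectively, so $\xi=0$. $\square$

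**Corollary 4.3.** *Suppose that $k$ is a number field and $A_{\overline K}$ contains no elliptic curve. Then $r_c^\Sigma$ is injective for all but finitely many closed points $c$.*

*Proof.* By Theorem 4.1 it suffices to treat $\mathrm{sp}_c$, whose kernel is torsion-free. After a finite base change, all endomorphisms of $A_{\overline K}$ are defined over $K$. Let $P=(P_1,\dots,P_s)$ be a basis of a free subgroup of finite index in $A(K)$. Replacing $P$ by a multiple, we may assume that the Zariski closure of $\mathbb ZP$ is an abelian subscheme $\mathcal B\subset\mathcal A^s$.

If $\mathrm{sp}_c$ is not injective, then $P(c)$ lies in the kernel of a nonzero homomorphism $\mathcal B\to\mathcal A$. By hypothesis, this kernel has codimension at least 2. The main theorem of [Barroero-Capuano] concerns an abelian scheme over a curve over $\overline{\mathbb Q}$. It states that an irreducible curve which lies in no proper subgroup scheme, even after finite base change, meets the union of the flat subgroup schemes of codimension at least 2 in a finite set. Apply it to $P(C)\subset\mathcal B$. $\square$

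**Proposition 4.4.** *Let $E$ be an elliptic curve over $\overline{\mathbb Q}$. There is a Hilbertian field $k\supset\overline{\mathbb Q}$ such that, for $C=E_k$ and $\mathcal A=E\times C$, the map $(r_c^\Sigma)_{c\in S}$ is not injective for any finite set $S$ of closed points.*

*Proof.* Let $\Omega$ be an algebraic closure of $\overline{\mathbb Q}(t_1,t_2,\dots)$, and enumerate $E(\Omega)$ as $P_1,P_2,\dots$. Put $k_0=\overline{\mathbb Q}$. Given $k_{j-1}$, put $F=k_{j-1}(t_j)$. Let $M/F$ be a finite Galois extension over which those of $P_1,\dots,P_j$ that are algebraic over $F$ become rational. Choose a prime $l_j>\max(j,[M:F])$.

Let $M'$ be obtained from $M$ by adjoining all $l_j$-power division points of $E(M)$. Then $M'/F$ is Galois. The group $\operatorname{Gal}(M'/M)$ is pro-$l_j$, because the torsion of $E$ is rational over $k_0$. By the Schur–Zassenhaus theorem it has a complement in $\operatorname{Gal}(M'/F)$. Let $k_j$ be the fixed field of a complement. Then $[M':k_j]$ is prime to $l_j$, and every finite subextension of $k_j/F$ has $l_j$-power degree. Put $k=\bigcup_j k_j$, so that $\Omega$ is an algebraic closure of $k$.

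Let $h\in k[T,Y]$ be irreducible, of positive degree in $Y$. For all large $j$, it is defined over $k_{j-1}$ and has degree less than $j$. Then $h(t_j,Y)$ is irreducible over $k_{j-1}(t_j)$. It stays irreducible over $k$, since each later step is either purely transcendental or a union of extensions of degree prime to $\deg_Yh$. So $k$ is Hilbertian.

A finite set $S$ of closed points is represented by points of $E(\Omega)$, all of which are treated at some step $j$. Their $l_j$-adic Kummer classes vanish over $M'$. Since $[M':k_j]$ is prime to $l_j$, the class of each such point $P$ already vanishes over $k_j(P)$, and hence over $k(P)$. So the $l_j$-adic Kummer class of the identity section of $E\times C$ vanishes at every point of $S$. This class is nonzero, because its restriction to $\pi_1(C_{\bar k})$ is the projection onto $T_{l_j}E$. $\square$

**Remark 4.5.** In Theorem 4.1 it is enough to assume that $\xi(c)\in\mathcal A_c(k(c))\otimes\mathbb Z_l$. Indeed, generators of $\mathcal A_c(k(c))$ extend to sections over an étale neighbourhood of $c$, where we can subtract an algebraic class from $\xi$ to make it vanish at the point above $c$. Hence the Tate module of the Shafarevich–Tate group of [Saïdi-Tamagawa] vanishes in characteristic 0. Their Proposition 3.7 then gives their Conjecture E.
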